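\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\li}{\operatorname{li}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\prf}{\noindent{\bf Proof. }}
\newcommand{\rem}{\noindent{\bf Remark. }}
\newcommand{\qed}{\hbox{\rule[-2pt]{5pt}{11pt}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}

\begin{document}
\title{On the distribution of the residual order of $a\pmod p$\\ for all but boundedly many bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chinen and Murata determined, under the Generalized Riemann Hypothesis (GRH), the density of the primes $p$ for which the order of $a\pmod p$ is $1$ or $3$ modulo $4$. We replace GRH by the recently obtained zero-free half-plane $\re s>7/8$ and let $a$ vary. For each large $x$ and $1\le T\le x^c$, we prove that their asymptotic formula holds with relative error $O(1/T)$ for all but $O(T)$ of the odd square free $a\le\exp(x^{1/17})$. The result extends to every modulus and to short intervals. Under GRH it covers bases up to $\exp(x^{1/4-\eta})$, or intervals of length $x^{3/4+\eta}$, and every fixed base has the error term $O(x\log\log x/\log^2x)$. We also show without GRH that, for every odd square free $a\ge3$, both odd classes modulo $4$ have lower density greater than $1/24$.
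\end{abstract}

\section{Introduction}
Let $a\ge2$ be an integer. To a prime $p\nmid a$ we attach the residual order and the residual index of $a$,
$$D_a(p)=\sharp\langle a\bmod p\rangle,\qquad I_a(p)=\frac{p-1}{D_a(p)},$$
and we study the sets
$$Q_a(x;k,l)=\{p\le x\ ;\ p\nmid a,\ D_a(p)\equiv l\pmod k\}.$$
We write $\li x=\int_2^x dt/\log t$ for $x\ge2$, and $\li x=0$ for $x<2$.

The class $l=0$ has been accessible without hypotheses since the work of Hasse and Odoni. Chinen and Murata \cite{CM} treated all classes modulo $4$. For square free $a\ge3$ they obtained the density $1/3$ for $l=0,2$. Assuming GRH and $a\equiv1\pmod4$, they proved
\begin{equation}\label{eq:CM}
\sharp Q_a(x;4,l)=\frac16\li x+O\left(\frac{x}{\log x\log\log x}\right)\qquad(l=1,3).
\end{equation}
Moree \cite{Mo} then showed, again under GRH, that for every $k$ and $l$ there is a constant $\delta_a(k,l)$ with
\begin{equation}\label{eq:Moree}
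E_a(x;k,l):=\sharp Q_a(x;k,l)-\delta_a(k,l)\li x\ll_{a,k}\frac{x}{\log^{3/2}x}.
\end{equation}
We define $\delta_a(k,l)$ independently of GRH in Section 2. For odd square free $a$ and $k=4$, its values are $1/3,\,1/6,\,1/3,\,1/6$.

These results rest on Hooley's treatment \cite{Ho} of Artin's primitive root conjecture. For that problem more is known about the dependence on $a$. Under GRH, Fan and Pollack \cite{FP} obtained Hooley's asymptotic formula when $\log a=x^{o(1)}$. Without GRH, Klurman, Shparlinski and Ter\"av\"ainen \cite{KST} obtained it for almost all $a\le\exp((\log\log x)^2)$. Gupta and Murty \cite{GM} and Heath-Brown \cite{HB} have only boundedly many exceptional prime bases, but they prove infinitude rather than an asymptotic formula.

In 2026, OpenAI \cite{O1,O2} found zero-free half-planes for Hecke $L$-functions of cyclotomic fields, and deduced that every admissible $a$ is a primitive root for $\gg_a x/\log^2x$ primes $p\le x$. After work of Cureton and Thorner, Liu \cite{Liu} obtained the half-plane $\re s>7/8$ for all Dedekind zeta functions. We quote his result as Theorem \ref{th:Liu}. It is at present a preprint, and everything that we state ``without GRH'' depends on it.

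We measure the error on an interval $(x-h,x]$, for many moduli at once, by
$$\Delta_a(x,h)=\max_{k\le x^{1/32}}\ \sum_{l=0}^{k-1}\bigl|E_a(x;k,l)-E_a(x-h;k,l)\bigr|.$$
The case $h=x$ is that of (\ref{eq:CM}) and (\ref{eq:Moree}). In the first two theorems $x$ is large, $\sqrt x\le h\le x$, $A\ge3$, and $\cA$ is an arbitrary set of $N\ge1$ square free integers in $[2,A]$.

\begin{thm}\label{th:main}
Let $\kappa=1/16$; under GRH one may take $\kappa=1/4$. For every $\eta>0$ there is $c=c(\eta)>0$ such that, if
\begin{equation}\label{eq:range}
\frac xh\log A\le x^{\kappa-\eta},
\end{equation}
then
\begin{equation}\label{eq:main}
\sum_{a\in\cA}\Delta_a(x,h)\ll_\eta\frac h{\log x}+Nhx^{-2c}.
\end{equation}
In particular, if $x\ge x_0(\eta)$ and $1\le T\le x^{c}$, then
$$\Delta_a(x,h)\le\frac{h}{T\log x}$$
for all square free $a\in[2,A]$ with at most $O_\eta(T)$ exceptions.
\end{thm}

\begin{thm}\label{th:cond}
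Assume GRH, and put $\lambda=\log(Ax)$. For every $\varepsilon>0$,
$$\sum_{a\in\cA}\Delta_a(x,h)\ll_\varepsilon\frac{h\log(N\lambda x/h)}{\log^2x}+N\lambda x^{12/13+\varepsilon}.$$
In particular, for every square free $a\ge2$ and all $k\le x^{1/32}$,
$$\sharp Q_a(x;k,l)=\delta_a(k,l)\li x+O_a\left(\frac{x\log\log x}{\log^2x}\right).$$
\end{thm}

\begin{thm}\label{th:every}
Let $a\ge3$ be odd and square free, and let $l=1$ or $3$. Then, without GRH,
$$\frac1{24}<\liminf_{x\to\infty}\frac{\sharp Q_a(x;4,l)}{\li x}
\le\limsup_{x\to\infty}\frac{\sharp Q_a(x;4,l)}{\li x}<\frac7{24}.$$
\end{thm}

By GRH we understand the following statement, for the bases under consideration.
\begin{hyp}[GRH]
For all $n\mid m$, the Dedekind zeta function of $K_{m,n}=\Q(\zeta_m,a^{1/n})$, where $\zeta_m=e^{2\pi i/m}$, has no zero in $\re s>1/2$.
\end{hyp}

For a fixed relative error, the bound for the number of exceptions in Theorem \ref{th:main} depends neither on $x$ nor on $A$. The choice $T=\log\log x$ gives (\ref{eq:CM}), without GRH, for all but $O(\log\log x)$ of the odd square free $a\le\exp(x^{1/17})$. The choice $T=x^c$ gives a power saving. The theorem also applies when $x/h$ or $\log a$ is a fixed power of $x$. In these ranges Hooley's method yields no asymptotic formula even under GRH. Theorem \ref{th:cond} sharpens (\ref{eq:Moree}) to the error term of Hooley's theorem; for related estimates on functions of the index, see Felix and Murty \cite{FM}.

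A proof of GRH for Dedekind zeta functions has very recently been announced (see \cite{ERH}). We have not verified it and do not use it. If it is correct, then Theorem \ref{th:every} is superseded by (\ref{eq:Moree}), while Theorem \ref{th:cond} and the case $\kappa=1/4$ of Theorem \ref{th:main} become unconditional.

One would like to have a power saving with no exceptional base. We have not been able to prove this, even under GRH, because of the prime factors of $I_a(p)$ near $\sqrt x$. Our exceptional set may change with $x$ and $h$, so Theorem \ref{th:main} does not establish the existence of the density for a prescribed $a$.

The idea of the proofs is as follows. A zero-free half-plane controls the prime factors of $I_a(p)$ up to a power $y$ of $x$; compare its use in \cite{O2}. A larger prime factor $q$ must divide $p-1$, so there are only boundedly many candidates for each $p$. The pigeonhole argument of Matthews \cite{Ma}, which also underlies \cite{GM} and \cite{HB}, shows that one pair $(p,q)$ seldom affects many multiplicatively independent bases. We therefore count the damage done by each pair $(p,q)$, instead of the damage suffered by each base. For Theorem \ref{th:every} we use that only the primes $q\equiv3\pmod4$ can exchange the classes $1$ and $3$. These are sparse enough to be sifted out.

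Section 2 collects the tools. The three theorems are proved in Sections 3, 4 and 5, and Section 6 gives explicit constants for the modulus $4$.

\section{Preliminaries}
The letters $p,q$ denote primes, and $p\nmid a$ is understood whenever $I_a(p)$ occurs. The functions $\varphi,\mu,\tau$ have their usual meanings. The base $a$ is square free with $2\le a\le A$, and $\sqrt x\le h\le x$. We put
$$\cL=\log x,\qquad\lambda=\log(Ax),\qquad J=(x-h,x],\qquad\li J=\li x-\li(x-h).$$

We begin with the densities, using the description of the Galois group in \cite{LMS}. An automorphism of $\bigcup K_{m,n}$ is given by a pair $(U,B)\in\widehat\Z^\times\times\widehat\Z$, acting by
$$\zeta_m\mapsto\zeta_m^U,\qquad a^{1/n}\mapsto\zeta_n^Ba^{1/n}.$$
Its action on $\sqrt a$ shows that $(-1)^B=\chi_a(U)$, where $\chi_a$ is the quadratic character of $\Q(\sqrt a)$. There is no other restriction, because $[K_{m,n}:\Q]=n\varphi(m)/2$ when $2\mid n$, $n\mid m$ and $4a\mid m$ (see \cite[Lemma 2.1]{CM}). Thus, if $\nu_0$ is the product of the Haar probability measures on $\widehat\Z^\times$ and $\widehat\Z$, the Haar probability measure of the Galois group is
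\begin{equation}\label{eq:measure}
\nu_a=\bigl(1+(-1)^B\chi_a(U)\bigr)\nu_0 .
\end{equation}
Let $I_*=\gcd(U-1,B)$, a priori a supernatural number. We have
\begin{equation}\label{eq:tail}
\nu_a(n\mid I_*)\le2\nu_0(n\mid I_*)=\frac2{n\varphi(n)}.
\end{equation}
This is summable over $n$, so $I_*$ is an ordinary positive integer almost everywhere. We define
$$D_*=\frac{U-1}{I_*}\in\widehat\Z,\qquad\delta_a(k,l)=\nu_a\bigl(D_*\equiv l\ (\mathrm{mod}\ k)\bigr).$$
Under GRH these numbers are the natural densities, by Theorem \ref{th:cond}, and so they agree with the constants of \cite{CM} and \cite{Mo}.

\begin{lem}\label{th:values}
If $a$ is odd, then $\delta_a(4,0)=\delta_a(4,2)=1/3$ and $\delta_a(4,1)=\delta_a(4,3)=1/6$.
\end{lem}
\prf The character $\chi_a$ has a nontrivial component at an odd prime. Hence the $2$-adic component $(U_2,B_2)$ has the same distribution under $\nu_a$ as under $\nu_0$. The event $2^f\|U-1$ has measure $2^{-f}$. Given this event, $D_*$ is odd when $2^f\mid B$, and $D_*\equiv2\pmod4$ when $2^{f-1}\|B$. Each of the two cases therefore has measure $\sum_{f\ge1}4^{-f}=1/3$. The substitution $U_2\mapsto2-U_2$ preserves $\nu_0$, $I_*$ and $U\bmod4$. Since $a$ is odd, it preserves $\nu_a$. It changes the sign of $D_*\bmod4$, so the two odd classes have equal measure. \qed

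\begin{thm}[Liu]\label{th:Liu}
For every number field $K$, the function $\zeta_K(s)$ has no zero in $\re s>7/8$.
\end{thm}
\prf This is contained in the Main Theorem of \cite{Liu}, where the boundary is $0.87488\ldots$. \qed

\medskip
From now on $\theta=7/8$, or $\theta=1/2$ when GRH is assumed. A general Chebotarev theorem under a zero-free half-plane is given in \cite{FSW}. We prove the case that we need, following \cite{LO}.

\begin{lem}\label{th:cheb}
Let $n\mid m$, $m\le x$ and $u\equiv1\pmod n$. Then, with an absolute implied constant,
$$\sharp\{p\in J\ ;\ p\equiv u\ (\mathrm{mod}\ m),\ n\mid I_a(p)\}
=\nu_a\bigl(U\equiv u\ (\mathrm{mod}\ m),\ n\mid I_*\bigr)\li J+O(x^\theta\lambda\cL^2).$$
\end{lem}
\prf We may suppose $(u,m)=1$. Put $K=K_{m,n}$ and $K_0=K_{n,n}$. For $p\nmid am$, the condition $n\mid I_a(p)$ means that $p$ splits completely in $K_0$. If no $\sigma\in\Gal(K/K_0)$ sends $\zeta_m$ to $\zeta_m^u$, then the count and the measure both vanish. Otherwise $\sigma$ is unique, and the measure is $1/[K:\Q]$. Let $\chi$ run over the characters of the abelian group $\Gal(K/K_0)$, and form the series
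$$F(s)=-\frac1{[K:\Q]}\sum_\chi\overline{\chi(\sigma)}\,\frac{L'}{L}(s,\chi)=\sum_{j\ge1}\frac{b(j)}{j^s}$$
from their primitive Hecke $L$-functions. Then $|b(j)|\le\Lambda(j)$. For $p\nmid am$, the coefficient $b(p)$ is $\log p$ if $p\equiv u\pmod m$ and $n\mid I_a(p)$, and is $0$ otherwise.

Let $C_\chi$ be the product of $|d_{K_0}|$ and the norm of the conductor of $\chi$, and put $t=\operatorname{Im}s$. By \cite[Lemmas 5.4 and 5.6]{LO}, for $1/2\le\re s\le2$ and $|s-1|\ge1/16$,
$$\frac{L'}{L}(s,\chi)=\sum_{|\operatorname{Im}\rho-t|\le1}\frac1{s-\rho}
+O\bigl(\log C_\chi+[K_0:\Q]\log(|t|+2)\bigr),$$
and the number of nontrivial zeros $\rho$ in the sum obeys the same bound as the error term. These are zeros of $\zeta_K$, so $\re\rho\le\theta$. The conductor-discriminant formula and \cite[Proposition 6]{Se} give
$$\sum_\chi\log C_\chi=\log|d_K|\le[K:\Q]\Bigl(\sum_{p\mid am}\log p+\log[K:\Q]\Bigr)\ll[K:\Q]\lambda.$$
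Hence $F(s)\ll\cL(\lambda+\log(|t|+2))$ in the part of this region where $\re s\ge\theta+1/\cL$.

For a positive integer $X\le x$ we have
$$\sum_{j\le X}b(j)=\frac1{2\pi i}\int_{(2)}F(s)\frac{(X+1)^{s+1}-X^{s+1}}{s(s+1)}\,ds.$$
Move the line to $\re s=\theta+1/\cL$. There the fraction is $O(x^\theta\min(|s|^{-1},x|s|^{-2}))$. Taking the residue at $s=1$, we find that the sum is $X/[K:\Q]+O(x^\theta\lambda\cL^2)$. Higher prime powers and the primes dividing $am$ contribute $O(\sqrt x+\lambda)$. Partial summation gives the lemma. \qed

\medskip
The first part of the next lemma is the argument of Matthews \cite{Ma}, with the dependence on $A$ displayed.

\begin{lem}\label{th:rank}
{\rm(i)} Let $a_1,\dots,a_r\in[2,A]$ be multiplicatively independent integers, and $M\ge1$. The number of primes $p\nmid a_1\cdots a_r$ modulo which they generate a group of order at most $M$ is $O_r(M^{1+1/r}\log A)$.

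{\rm(ii)} A set of square free integers greater than $1$ which generates a group of rank $s$ has at most $2^s-1$ elements.
\end{lem}
\prf (i) Put $H=\lfloor M^{1/r}\rfloor$. Since $(H+1)^r>M$, two of the products $\prod a_i^{e_i}$ with $0\le e_i\le H$ are congruent modulo $p$. So $p$ divides the numerator of $\prod a_i^{e_i}-1$ for some nonzero vector with $|e_i|\le H$. There are $O_r(M)$ such vectors. Each numerator is nonzero and at most $A^{rH}$ in absolute value, and thus has $O_r(H\log A)$ prime factors.

(ii) The exponent vectors span a $\Q$-space of dimension $s$, on which the projection to some $s$ coordinates is injective. The images of our vectors are distinct nonzero elements of $\{0,1\}^s$. \qed

\medskip
For Theorem \ref{th:every} we also need a mean value theorem.

\begin{thm}[Murty and Murty]\label{th:MM}
Let $K/\Q$ be a fixed Galois extension with group $G$, and let $C$ be a conjugacy class which meets an abelian subgroup of index at most $4$. Let $\pi_C(x;d)$ count the unramified primes $p\le x$ with $p\equiv1\pmod d$ and Frobenius class $C$. Then, for every $\eta>0$,
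$$\sum_{\substack{d\le x^{1/2-\eta}\\K\cap\Q(\zeta_d)=\Q}}
\left|\pi_C(x;d)-\frac{\sharp C}{\sharp G}\,\frac{\li x}{\varphi(d)}\right|\ll_{K,\eta}\frac x{\cL^2}.$$
\end{thm}
\prf See \cite{MM}. An abelian subgroup of index $e$ which meets $C$ gives the level $1/\max(2,e-2)$ there. \qed

\medskip
Finally, the Brun--Titchmarsh inequality bounds the number of $p\in J$ with $p\equiv1\pmod d$ by $2h/(\varphi(d)\log(h/d))$ for $d<h$. Thus $J$ contains $O(h/\cL)$ primes. With Mertens' theorem it also gives, for $h\ge x^{19/20}$ and $2\le Z\le x^{1/20}$,
\begin{equation}\label{eq:BT}
\sharp\{(p,q)\ ;\ p\in J,\ q\mid p-1,\ \sqrt x/Z<q\le\sqrt xZ\}\ll\frac{h\log Z}{\cL^2}.
\end{equation}

\section{Proof of Theorem \ref{th:main}}
Let $y$ be a parameter with $x^{1/16}\le y\le x^{1/2}$. We denote by $I_a^\flat(p)$ the largest divisor of $I_a(p)$ with no prime factor greater than $y$.

\bigskip
\noindent{\bf 1$^\circ$ The small prime factors of the index.}

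\medskip
If $I_a(p)$ is replaced by $I_a^\flat(p)$, no base is exceptional.

\begin{prop}\label{th:small}
For $k\le\sqrt y$ and $\varepsilon>0$,
$$\sum_{l=0}^{k-1}\left|\sharp\Bigl\{p\in J\ ;\ \frac{p-1}{I_a^\flat(p)}\equiv l\ (\mathrm{mod}\ k)\Bigr\}-\delta_a(k,l)\li J\right|
\ll_\varepsilon x^\varepsilon\Bigl(\frac h{\sqrt y}+yx^\theta\lambda\Bigr).$$
\end{prop}
\prf We work with vectors indexed by $\Z/k\Z$, and $\|\cdot\|$ denotes the sum of the absolute values of the coordinates. For $u\in\widehat\Z$ with $t\mid u-1$, let $e(t,u)$ be the unit vector at the class of $(u-1)/t$. For $n\mid u-1$ put
$$g(n,u)=\sum_{t\mid n}\mu(n/t)e(t,u).$$
This depends only on $n$ and $u\bmod kn$, and
\begin{equation}\label{eq:inv}
\|g(n,u)\|\le\tau(n),\qquad\sum_{n\mid t}g(n,u)=e(t,u).
\end{equation}
Put $W=\sqrt y$ and $S(t,u)=\sum_{n\mid t,\ n\le W}g(n,u)$.

For each $n\le W$ we apply Lemma \ref{th:cheb} to the $k$ classes $u\bmod kn$ with $u\equiv1\pmod n$. Since $kW\le y$, we obtain
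\begin{equation}\label{eq:s1}
\Bigl\|\sum_{p\in J}S(I_a(p),p)-\li J\int S(I_*,U)\,d\nu_a\Bigr\|\ll x^\varepsilon yx^\theta\lambda.
\end{equation}
The vector $(\delta_a(k,l))_l$ is the integral of $e(I_*,U)$. By (\ref{eq:inv}) and (\ref{eq:tail}),
\begin{equation}\label{eq:s2}
\Bigl\|\int S(I_*,U)\,d\nu_a-(\delta_a(k,l))_l\Bigr\|\le\sum_{n>W}\frac{2\tau(n)}{n\varphi(n)}\ll\frac{x^\varepsilon}W.
\end{equation}

It remains to compare $S(I_a(p),p)$ with $e(I_a^\flat(p),p)$. If $I_a^\flat(p)\le W$, the divisors of $I_a(p)$ up to $W$ are exactly the divisors of $I_a^\flat(p)$. Then the two vectors are equal by (\ref{eq:inv}).

If $I_a^\flat(p)>W$, then $I_a(p)$ has a divisor in $(W,y]$. Indeed, either $I_a^\flat(p)$ has a prime factor in this interval, or all its prime factors are at most $W$ and its least divisor exceeding $W$ is at most $W^2=y$. By Lemma \ref{th:cheb} and (\ref{eq:tail}), the number of such $p\in J$ is
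$$\ll\sum_{W<n\le y}\Bigl(\frac h{n\varphi(n)}+x^\theta\lambda\cL^2\Bigr)\ll x^{\varepsilon/2}\Bigl(\frac hW+yx^\theta\lambda\Bigr).$$
For each of them, the difference of the two vectors has norm at most $1+\tau(p-1)^2\ll x^{\varepsilon/2}$. Together with (\ref{eq:s1}) and (\ref{eq:s2}), this proves the proposition. \qed

\bigskip
\noindent{\bf 2$^\circ$ The large prime factors, for all bases together.}

\medskip
By a {\it pair} we shall mean $(p,q)$ with $p\in J$, $q\mid p-1$ and $q>y$. Each $p$ occurs in at most $16$ pairs, so there are $O(h/\cL)$ pairs. For each of them put
$$\cA_{p,q}=\{a\in\cA\ ;\ p\nmid a,\ q\mid I_a(p)\},\qquad j_{p,q}=\sharp\cA_{p,q},$$
and let $R$ be the number of pairs with $j_{p,q}\ge1$.

\begin{prop}\label{th:large}
For every integer $r\ge2$ and every $\varepsilon>0$,
$$\sum_{a\in\cA}\Delta_a(x,h)\ll_{r,\varepsilon}R
+Nh\left(\frac{\lambda(x/y)^{1+1/r}}h\right)^{1/r}
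+Nx^\varepsilon\Bigl(\frac h{\sqrt y}+yx^\theta\lambda\Bigr).$$
\end{prop}
\prf We have $I_a(p)=I_a^\flat(p)$ unless $a\in\cA_{p,q}$ for some $q$. This condition does not involve $k$. Moving one prime to another class changes the sum over $l$ in Proposition \ref{th:small} by at most $2$. Since $x^{1/32}\le\sqrt y$, it follows that
\begin{equation}\label{eq:reduce}
\sum_{a\in\cA}\Delta_a(x,h)\le2\sum_{(p,q)}j_{p,q}+O\Bigl(Nx^\varepsilon\Bigl(\frac h{\sqrt y}+yx^\theta\lambda\Bigr)\Bigr).
\end{equation}

Put $j'_{p,q}=\max(0,j_{p,q}-2^{r-1})$. Suppose that $s<r$ multiplicatively independent elements of $\cA_{p,q}$ have been chosen. By Lemma \ref{th:rank} (ii), fewer than $2^s$ elements of $\cA_{p,q}$ depend on them. So $\cA_{p,q}$ contains at least $(j'_{p,q})^r$ ordered independent $r$-tuples.

The members of such a tuple are $q$-th powers modulo $p$, so they generate a group of order at most $x/y$. By Lemma \ref{th:rank} (i), a given independent tuple occurs for $O_r(\lambda(x/y)^{1+1/r})$ pairs. There are at most $N^r$ tuples, and therefore
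$$\sum_{(p,q)}(j'_{p,q})^r\ll_rN^r\lambda(x/y)^{1+1/r}.$$
H\"older's inequality now gives
$$\sum_{(p,q)}j_{p,q}\le2^{r-1}R+\sum_{(p,q)}j'_{p,q}
\ll_rR+Nh^{1-1/r}\bigl(\lambda(x/y)^{1+1/r}\bigr)^{1/r}.$$
We insert this in (\ref{eq:reduce}). \qed

\bigskip
\noindent{\bf 3$^\circ$ Choice of the parameters.}

\medskip
We may assume $\eta\le1/32$. In both cases of the theorem $\theta=1-2\kappa$. Take $y=x^\kappa$, $r=\lceil3/\eta\rceil$ and $\varepsilon=\eta/4$. From (\ref{eq:range}) we have $\lambda\le2\cL\log A\le2\cL hx^{\kappa-1-\eta}$. Hence
$$yx^\theta\lambda\le2\cL hx^{-\eta},\qquad\frac h{\sqrt y}\le hx^{-\eta},\qquad
\frac{\lambda(x/y)^{1+1/r}}h\le2\cL x^{-\eta+1/r}\ll_\eta x^{-\eta/2}.$$
Since $R\ll h/\cL$, Proposition \ref{th:large} gives (\ref{eq:main}) with $c=\eta/(4r)$.

Now let $\cA$ be the set of all square free $a\in[2,A]$ with $\Delta_a(x,h)>h/(T\cL)$. Then (\ref{eq:main}) yields $N\ll_\eta T+NT\cL x^{-2c}$. As $T\cL x^{-2c}\le\cL x^{-c}$ tends to $0$, we get $N\ll_\eta T$ for $x\ge x_0(\eta)$. \qed

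\medskip
\rem The value $7/8$ affects only the ranges. From any common zero-free half-plane $\re s>\theta$ with $1/2\le\theta<1$, the same argument gives Theorem \ref{th:main} with $\kappa=(1-\theta)/2$, for the moduli $k\le x^{\kappa/2}$.

\section{Proof of Theorem \ref{th:cond}}
Here $\theta=1/2$. We apply Proposition \ref{th:large} with $r=3$ and $y=x^{11/26}$. Since
$$h^{2/3}(x/y)^{4/9}\le x^{12/13},\qquad y\sqrt x=x^{12/13},\qquad h/\sqrt y\le x^{41/52},$$
it gives
\begin{equation}\label{eq:c1}
\sum_{a\in\cA}\Delta_a(x,h)\ll_\varepsilon R+N\lambda x^{12/13+\varepsilon}.
\end{equation}
Put $Z=N\lambda^5x/h$. As $\log Z\le5\log(N\lambda x/h)$, it suffices to prove
\begin{equation}\label{eq:c2}
R\ll\frac{h\log Z}{\cL^2}+\frac{Nx}y.
\end{equation}
If $Z>x^{1/20}$, this follows from $R\ll h/\cL$. Let $Z\le x^{1/20}$, so that $h\ge x^{19/20}$. Following Hooley \cite{Ho}, we divide the pairs counted by $R$ into three ranges.

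\medskip
\noindent{\bf Case 1.} $y<q\le\sqrt x/Z$. We apply Lemma \ref{th:cheb} with $m=n=q$ to each $a\in\cA$. The number of pairs is
$$\ll N\sum_{y<q\le\sqrt x/Z}\Bigl(\frac x{q^2}+\sqrt x\lambda\cL^2\Bigr)
\ll\frac{Nx}y+\frac{Nx\lambda\cL^2}Z\le\frac{Nx}y+\frac h{\cL^2}.$$

\noindent{\bf Case 2.} $\sqrt x/Z<q\le\sqrt xZ$. By (\ref{eq:BT}) there are $O(h\log Z/\cL^2)$ pairs. This count does not involve the base, so no factor $N$ appears.

\medskip
\noindent{\bf Case 3.} $q>\sqrt xZ$. Then $p$ determines $q$, and $D_a(p)<\sqrt x/Z$ for some $a\in\cA$. By Lemma \ref{th:rank} (i) with $r=1$, the number of pairs is $\ll N\lambda x/Z^2\le h/\cL^2$.

\medskip
This proves (\ref{eq:c2}), and with (\ref{eq:c1}) the first assertion. The second is the case $\cA=\{a\}$, $h=x$. \qed

\section{Proof of Theorem \ref{th:every}}
We fix $a$ and $l$, and take $\theta=7/8$ and $h=x$. We first choose a set of primes on which the powers of $2$ and $3$ in the index point to the class $l$. We then show that, for a positive proportion of this set, no further prime $q\equiv3\pmod4$ divides the index.

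\bigskip
\noindent{\bf 1$^\circ$ A set of primes with level of distribution $1/2$.}

\medskip
Let $\cC$ be the set of $(U,B)$ which satisfy

\medskip
(a) $8\nmid U-1$ and $\gcd(U-1,4)\mid I_*$,

(b) $9\nmid U-1$ or $3\nmid I_*$,

(c) $(U-1)/\gcd(I_*,12)\equiv l\pmod4$.

\medskip
\noindent Let $\cP$ be the set of primes $p\nmid6a$ which satisfy the same conditions with $(p,I_a(p))$ in place of $(U,I_*)$. For $p\in\cP$, the quotient $I_a(p)/\gcd(I_a(p),12)$ is prime to $6$ by (a) and (b). So (c) shows:
\begin{equation}\label{eq:suff}
\begin{array}{l}
\mbox{if $p\in\cP$ and $I_a(p)$ has no prime factor $q\ge7$ with $q\equiv3\ (\mathrm{mod}\ 4)$,}\\
\mbox{then $D_a(p)\equiv l\ (\mathrm{mod}\ 4)$.}
\end{array}
\end{equation}

\begin{lem}\label{th:gamma}
Put $\gamma=\nu_a(\cC)$. Then $\gamma\ge85/576$. For every prime $q\ge7$ with $q\equiv3\pmod4$,
$$\nu_a(\cC\cap\{q\mid I_*\})\le\frac\gamma{q(q-1)}.$$
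\end{lem}
\prf Under $\nu_0$, condition (a) has measure $1/4+1/16$, the two terms coming from $U\equiv3$ and $U\equiv1\pmod4$. Condition (b) is independent of it and has measure $9/18+8/18$, the two terms coming from $U\equiv2$ and $U\equiv1\pmod3$. Given $B$, the $2$-adic valuation of $U-1$ and the odd components of $U$, subject to (a), condition (c) has probability $1/2$. Hence
$$\nu_0(\cC)=\frac5{16}\cdot\frac{17}{18}\cdot\frac12=\frac{85}{576}.$$
Moreover, under $\nu_0$ conditioned on $\cC$, the classes $U\bmod4$, $U\bmod3$ and the components of $(U,B)$ at the primes $\ge5$ are independent, and the last are uniformly distributed. The nontrivial character $\psi$ modulo $4$ has mean $-3/5$, and $(\frac U3)$ has mean $-1/17$.

On $\cC$ the element $B$ is even, so the factor in (\ref{eq:measure}) is $1+\chi_a(U)$, where
$$\chi_a(U)=\psi(U)^{(a-1)/2}\prod_{p\mid a}\Bigl(\frac Up\Bigr).$$
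The mean of $\chi_a$ on $\cC$ is $3/85$ if $a=3$, and $0$ otherwise. This gives the first assertion.

The further condition $q\mid I_*$ multiplies the $\nu_0$-measure by $1/(q(q-1))$ and forces $(\frac Uq)=1$. It leaves the mean of $\chi_a$ unchanged unless $a=q$ or $a=3q$. In these two cases the mean drops from $0$ to $-3/5$ and $-1/17$ respectively. This gives the second assertion. \qed

\medskip
Let $w\in\{2,4,6,12\}$. The primes of $\cP$ with $\gcd(p-1,12)=w$ are described by a union of conjugacy classes of $\Gal(K_{144,w}/\Q)$. These classes lie in $\Gal(K_{144,w}/\Q(\zeta_w))$, which is abelian and has index $\varphi(w)\le4$. If $(d,6a)=1$, then $K_{144,w}\cap\Q(\zeta_d)$ is unramified at every prime, and so equals $\Q$. Theorem \ref{th:MM} therefore gives, for fixed $\eta>0$,
\begin{equation}\label{eq:level}
\sum_{\substack{d\le x^{1/2-\eta}\\(d,6a)=1}}
\left|\sharp\{p\le x\ ;\ p\in\cP,\ d\mid p-1\}-\frac{\gamma\li x}{\varphi(d)}\right|=o(\li x).
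\end{equation}

\bigskip
\noindent{\bf 2$^\circ$ Sifting the middle range.}

\medskip
Fix $0<\eta<1/200$, and put $y=x^{1/8-\eta}$ and $z=x^{1/2-\eta}$. For $p\le x$, let $q_1,\dots,q_n$ be the distinct prime factors of $p-1$ which lie in $(y,z]$ and are $\equiv3\pmod4$. Put
$$v(p)=1-n+\sum_{\substack{i<j\\q_iq_j\le z}}\frac{\log(q_iq_j)}{\cL}.$$
If $n=0$, then $v(p)=1$. If $n\ge1$, the last sum is at most $(n-1)\log(q_1\cdots q_n)/\cL\le n-1$, and so $v(p)\le0$. Thus the sum of $v(p)$ over $p\le x$, $p\in\cP$, is a lower bound for the number of these primes with $n=0$.

The weight $v(p)$ is a linear combination of the conditions $d\mid p-1$ with $d\le z$. Its coefficients have absolute value at most $1$, and $(d,6a)=1$ when $x$ is large. By (\ref{eq:level}) and Mertens' theorem for the class $3\bmod4$,
$$\sum_{p\le x,\ p\in\cP}v(p)=\gamma\bigl(\sigma+O(\eta)+o(1)\bigr)\li x,$$
where
\begin{eqnarray*}
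\sigma&=&1-\frac12\int_{1/8}^{1/2}\frac{ds}s+\frac18\iint_{\substack{s,t\ge1/8\\s+t\le1/2}}\frac{s+t}{st}\,ds\,dt\\
&=&1-\log2+\frac14\Bigl(\frac38\log3-\frac14\Bigr)\ >\ 0.347.
\end{eqnarray*}

\bigskip
\noindent{\bf 3$^\circ$ The remaining prime factors.}

\medskip
We discard the $p\in\cP$ for which $I_a(p)$ has a prime factor $q\equiv3\pmod4$ with $7\le q\le y$ or $q>z$.

Let $V$ be large and fixed. For $7\le q\le V$, the Chebotarev density theorem and Lemma \ref{th:gamma} bound the number of such $p\le x$ by $(\gamma/(q(q-1))+o(1))\li x$. By Lemma \ref{th:cheb}, the range $V<q\le y$ contributes $O(\li x/V)+O_a(x^{1-\eta}\cL^3)$. The range $z<q\le x^{1/2+\eta}$ contributes $O(\eta\li x)$ by (\ref{eq:BT}). If $q>x^{1/2+\eta}$, then $D_a(p)<x^{1/2-\eta}$, and by Lemma \ref{th:rank} (i) this happens for $O_a(x^{1-2\eta})$ primes. Finally,
$$\sum_{\substack{q\ge7\\q\equiv3\ (4)}}\frac1{q(q-1)}\le\frac1{42}+\sum_{j\ge2}\frac1{16j(j+1)}=\frac1{42}+\frac1{32}<0.056.$$

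Every prime which survives 2$^\circ$ and 3$^\circ$ belongs to $Q_a(x;4,l)$, by (\ref{eq:suff}). Letting $x\to\infty$, and then $V\to\infty$ and $\eta\to0$, we obtain
$$\liminf_{x\to\infty}\frac{\sharp Q_a(x;4,l)}{\li x}\ge\frac{85}{576}\,(0.347-0.056)>0.0429>\frac1{24}.$$
By the unconditional Theorem 1.1 of \cite{CM}, the two odd classes together have density $1/3$. The lower bound for the class $4-l$ thus gives the upper bound $1/3-1/24=7/24$ for the class $l$. \qed

\section{Numerical Examples}
For the modulus $4$ and a fixed set of bases, the constant in Theorem \ref{th:main} can be made quite small. GRH is not assumed here.

\begin{prop}
Let $\cA$ be a finite set of odd square free integers $\ge3$, and let $l=1$ or $3$. Then
$$\limsup_{x\to\infty}\sum_{a\in\cA}\left|\frac{\sharp Q_a(x;4,l)}{\li x}-\frac16\right|
\le\frac12\sum_{s=1}^62^{s-1}\log\frac8{s+1}<9.38.$$
If $\cA$ consists of primes, the factor $2^{s-1}$ can be omitted, and the bound is less than $1.98$.
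\end{prop}
\prf Take $h=x$ and $y=x^{1/8-\eta}$ with $0<\eta<1/200$. The numbers $D_a(p)$ and $(p-1)/I_a^\flat(p)$ are congruent modulo $4$ unless $a\in\cA_{p,q}$ for some $q\equiv3\pmod4$. By Proposition \ref{th:small} and Lemma \ref{th:values}, it is enough to bound the sum of $j_{p,q}$ over the pairs with $q\equiv3\pmod4$.

Let $R_s$ be the number of these pairs for which $\cA_{p,q}$ generates a group of rank at least $s$. By Lemma \ref{th:rank} (ii), the sum of the $j_{p,q}$ is at most $\sum_{s\le N}2^{s-1}R_s$. When $\cA$ consists of primes, it equals $\sum_{s\le N}R_s$.

By Lemma \ref{th:rank} (i), all but $o(\li x)$ of the pairs counted by $R_s$ have $q\le x^{1/(s+1)+\eta}$. Hence $R_s=o(\li x)$ for $s\ge8$. For $s\le7$, the Bombieri--Vinogradov theorem (Theorem \ref{th:MM} with $K=\Q$) and Mertens' theorem, together with (\ref{eq:BT}) when $s=1$, give
$$R_s\le\Bigl(\frac12\log\frac8{s+1}+O(\eta)+o(1)\Bigr)\li x.$$
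We let $\eta\to0$ and use the table below. \qed

\begin{center}
{\small{\bf Table 6.1.} The contribution of each rank, rounded}

\smallskip
{\small
\begin{tabular}{|c||c|c|c|c|c|c||c|}\hline
$s$&1&2&3&4&5&6&sum\\ \hline
$\log\frac8{s+1}$&1.3863&0.9808&0.6931&0.4700&0.2877&0.1335&3.9515\\[1mm]
$2^{s-1}\log\frac8{s+1}$&1.3863&1.9617&2.7726&3.7600&4.6029&4.2730&18.7565\\[1mm] \hline
\end{tabular}}
\end{center}

For example, take any finite set of odd primes $a$, however large. For every sufficiently large $x$, fewer than $200$ of them have $\sharp Q_a(x;4,1)/\li x$ at a distance greater than $0.01$ from $1/6$.

\end{document}
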